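\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hr}{\textbf{HR}}
\newcommand{\hmr}{\textbf{HMR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ax}{\mathcal{A}^{\Diamond}_{\mathrm{Riesz}}}
\newcommand{\sem}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sep}{\mid\ }
\newcommand{\ones}{\vec r.1,\vec s.\ov{1}}
\newcommand{\tree}{\mathcal{T}}

\title{Proof Theory of Modal Riesz Spaces via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
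We give a short proof of the cut-elimination theorem of Lucas and Mio for the
hypersequent calculus of modal Riesz spaces. One induction, based on the
separating hyperplane theorem, shows that a hypersequent valid in all finite
Markov chains has a derivation without the cut and mix rules. Completeness and
the finite model property follow as well. We then reduce derivability to linear
inequalities. This reproves decidability, gives a \textsc{coNExpTime} bound for
rational scalars, and answers the question of Lucas and Mio on eliminating the
scaling rule T.
\end{abstract}

\tableofcontents

\section{Introduction}

A Riesz space is a real vector space with a lattice order that is preserved by
translations and by multiplication by positive scalars. A \emph{modal} Riesz
space also has a positive element $1$ and a positive linear operator $\Diamond$
with $\Diamond 1\leq 1$. The motivating example is the space of real functions
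on the states of a Markov chain, where $\Diamond f$ is the expected value of $f$
after one step. These algebras were introduced as the semantics of a logic for
probabilistic programs~\cite{FMM}.

Lucas and Mio~\cite{LM} designed a hypersequent calculus \hmr\ for their
equational theory. The main theorem of that work eliminates the cancellation
rule CAN, which is the form that cut takes in \hmr. Its proof transforms
derivations in three stages. The logical rules are first shown to be invertible
without CAN. The mix rule M is then eliminated, by interleaving two derivations
one modal layer at a time. Finally, CAN is removed by a double induction on
terms and derivations. Completeness needs a separate simulation of equational
logic.

\paragraph{First Contribution: A Short Proof of CAN Elimination}
We replace all four arguments by a direct construction of derivations. The
logical rules reduce a hypersequent to \emph{basic} ones, whose terms are
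variables, the constant $1$, their negations, and terms $\Diamond B$. Our main
observation is that the vectors of values taken by the sequents of a basic
hypersequent, at all states of all finite Markov chains, form a \emph{convex}
set. The reason is that two states can be averaged, and $\Diamond B$ is linear
in the outgoing probabilities however complicated $B$ is. A separating
hyperplane therefore turns a valid basic hypersequent into a single valid
sequent. A single sequent is what the $\Diamond$ rule requires, and that rule
lowers the modal depth.

The whole construction occupies Sections~\ref{sec:lemmas}
and~\ref{sec:completeness}. The only induction on derivations in this paper is
the routine one for soundness.

\paragraph{Second Contribution: Decidability and Rational T-elimination}
The decision procedure of~\cite[\S4.8]{LM} is non-elementary and relies on the
theory of real closed fields. We show that it is enough to solve linear
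inequalities on one tree of exponential size. The same inequalities show that
the rule T is unnecessary when all scalars are rational, which was left open
in~\cite[\S4.9]{LM}. The proof of CAN elimination does not depend on this part.

\medskip\noindent\emph{Earlier Work.}
Our plan is that of the semantic completeness proof of Metcalfe, Olivetti and
Gabbay for the non-modal calculus \textbf{GA}~\cite{MOG}: apply the logical
rules, then take a linear combination of the sequents. Colacito, Galatos and
Metcalfe~\cite{CGM} study such passages from joins to sums, in non-modal logics,
under the name \emph{theorems of alternatives}. Lemma~\ref{lem:alt} is a theorem
of this kind. Its counterpart for derivable hypersequents, and the block of
rules displayed in Section~\ref{sec:completeness}, already appear
in~\cite[\S4.8]{LM}. There the coefficients are extracted from a derivation by
means of CAN elimination. What we add is that convexity provides them
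beforehand, so that CAN elimination becomes a consequence.

Our soundness proof is a variant of the one in~\cite{LM}, and the passage from
rational coefficients to contractions follows~\cite[\S3.9]{LM}. Furber, Mardare
and Mio~\cite{FMM} prove completeness for topological Markov processes using
duality and an additional Archimedean rule; we need neither. Bounding the
support of a distribution by linear algebra is standard in probabilistic
logic~\cite{FHM}, and weighting values by path probabilities is familiar from
linear programs for Markov decision processes. Semantic decision procedures for
related real-valued modal logics are given in~\cite{SP,DMS}, the latter with a
\textsc{coNExpTime} bound.

\paragraph{Organisation of this work}
Section~\ref{sec:background} fixes the semantics and lists the textbook facts we
use. Section~\ref{sec:hmr} recalls the calculus, states the results and proves
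them in turn. Section~\ref{sec:conclusions} contains closing remarks.

\section{Technical Background}\label{sec:background}

\subsection{Modal Riesz Spaces}

We write $\sqcup$ and $\sqcap$ for join and meet. The lattice of a Riesz space
is distributive, and both addition and multiplication by non-negative scalars
distribute over $\sqcup$ and $\sqcap$~\cite[Chapter~2]{LZ}.

\begin{defi}[Modal Riesz Space]
A \emph{modal Riesz space} is a Riesz space with an element $1\geq0$ and a
linear operator $\Diamond$ such that $\Diamond1\leq1$, and $\Diamond a\geq0$
whenever $a\geq0$.
\end{defi}

These algebras are axiomatised by a set $\ax$ of equations. By Birkhoff's
completeness theorem, the judgement $\ax\vdash A\geq0$ of equational logic holds
exactly when $A\geq0$ in every modal Riesz space under every assignment. We
always read it in this way.

Terms are taken in negation normal form, with real scalars $r>0$:
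\[
A,B ::= x \mid \ov x \mid 1 \mid \ov 1 \mid 0 \mid rA \mid A+B
 \mid A\sqcup B \mid A\sqcap B \mid \Diamond A .
\]
Here $\ov x$ and $\ov1$ denote $-x$ and $-1$. Exchanging $x$ with $\ov x$, $1$
with $\ov1$, and $\sqcup$ with $\sqcap$ throughout $A$ gives a term $\ov A$ that
denotes $-A$. The \emph{depth} of a term is its maximal nesting of $\Diamond$.

\begin{defi}[Finite Model]
A \emph{finite model} consists of a finite set $X$ of states, transition
probabilities $\tau(u,v)\geq0$ with $\sum_v\tau(u,v)\leq1$ for each $u\in X$,
and a function $\val x\in\R^X$ for each variable $x$. We make $\R^X$ a modal
Riesz space using the pointwise operations, the constant function $1$, and
\[
(\Diamond f)(u)=\sum_{v\in X}\tau(u,v)f(v).
\]
The value of a term $A$ in this space is written $\val A$.
\end{defi}

\begin{rem}[Adding a root]\label{rem:root}
Take the disjoint union of some finitely many finite models and add a new state
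with no incoming transitions. Its outgoing probabilities (of sum at most $1$)
and its values of the variables may be chosen freely. By induction on terms,
every term keeps its value at every old state.
\end{rem}

\subsection{Convexity}

CAN elimination uses only the first of the following facts. Note that it does
not require the sets to be closed.

\begin{fact}[Separation; {\cite[Theorem~11.3]{Roc}}]\label{fact:sep}
If $N,K\subseteq\R^m$ are non-empty, convex and disjoint, there is $t\neq0$ in
$\R^m$ such that $t\cdot y\leq t\cdot k$ for all $y\in N$ and $k\in K$.
\end{fact}

\begin{fact}[Carath\'eodory; {\cite[\S7.7]{Sch}}]\label{fact:car}
A non-negative linear combination of vectors in $\R^b$ is also a non-negative
linear combination of at most $b$ of them.
\end{fact}

\begin{fact}[Minkowski; {\cite[\S1.3]{Zie}}]\label{fact:min}
The real solutions of a finite system of non-strict homogeneous linear
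inequalities are the non-negative combinations of finitely many solutions. These
generators can be computed from the coefficients by field operations and
comparisons. In particular, they can be taken rational if the coefficients are
rational.
\end{fact}

\begin{fact}[Fourier--Motzkin, Khachiyan; {\cite[\S12.2, Chapter~13]{Sch}}]
\label{fact:lp}
Solvability of a finite system of non-strict linear inequalities can be decided
by field operations and comparisons. For rational coefficients it can be decided
in polynomial time.
\end{fact}

\section{Hypersequent Calculus for Modal Riesz Spaces}\label{sec:hmr}

We keep the notation of~\cite{LM}. A \emph{sequent} $\vdash\Gamma$ is given by a
finite, possibly empty, multiset $\Gamma$ of \emph{weighted terms} $r.A$ with
$r>0$. A \emph{hypersequent} is a finite non-empty multiset of sequents, written
$\vdash\Gamma_1\sep\cdots\sep\vdash\Gamma_m$ or $[\vdash\Gamma_i]_{i=1}^m$. Its
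depth is the largest depth of its terms, or $0$ if it has none. Sequents stand
for sums and hypersequents for joins:
\[
\sem\Gamma=\sum_{r.A\in\Gamma}rA,
\qquad
\sem{[\vdash\Gamma_i]_{i=1}^m}=\sem{\Gamma_1}\sqcup\dots\sqcup\sem{\Gamma_m}.
\]
We write $\val\Gamma$ and $\val G$ for the values of $\sem\Gamma$ and $\sem G$
in a finite model.

For a possibly empty sequence $\vec r=(r_1,\dots,r_n)$ of positive reals,
$\vec r.A$ abbreviates $r_1.A,\dots,r_n.A$, and $\sum\vec r$ is the sum of the
$r_i$. We obtain $s.\Gamma$ by multiplying each weight in $\Gamma$ by $s$, with
$0.\Gamma$ empty. We obtain $\Diamond\Gamma$ by replacing each $r.A$ by
$r.\Diamond A$.

Figure~\ref{fig:rules} lists the rules of \hmr. The context $G$ may be absent,
except in W. The calculus \hr\ for Riesz spaces is the fragment without the
symbols $1,\ov1,\Diamond$ and without the modal rules.

\begin{figure}[ht]
\small
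\textbf{Axiom and structural rules:}
\begin{gather*}
\infer[\text{INIT}]{\vdash}{}
\qquad
\infer[\text{W}]{G\sep\vdash\Gamma}{G}
\qquad
\infer[\text{C}]{G\sep\vdash\Gamma}{G\sep\vdash\Gamma\sep\vdash\Gamma}
\qquad
\infer[\text{S}]{G\sep\vdash\Gamma_1\sep\vdash\Gamma_2}
  {G\sep\vdash\Gamma_1,\Gamma_2}
\\[1.5ex]
\infer[\text{M}]{G\sep\vdash\Gamma_1,\Gamma_2}
  {G\sep\vdash\Gamma_1\qquad G\sep\vdash\Gamma_2}
\qquad
\infer[\text{T}]{G\sep\vdash\Gamma}{G\sep\vdash r.\Gamma}
\qquad
\infer[\text{ID}]{G\sep\vdash\Gamma,\vec r.x,\vec s.\ov x}{G\sep\vdash\Gamma}
\end{gather*}
\textbf{Logical rules:}
\begin{gather*}
\infer[0]{G\sep\vdash\Gamma,\vec r.0}{G\sep\vdash\Gamma}
\qquad
\infer[+]{G\sep\vdash\Gamma,\vec r.(A+B)}{G\sep\vdash\Gamma,\vec r.A,\vec r.B}
\qquad
\infer[\times]{G\sep\vdash\Gamma,\vec r.(sA)}{G\sep\vdash\Gamma,(s\vec r).A}
\\[1.5ex]
\infer[\sqcup]{G\sep\vdash\Gamma,\vec r.(A\sqcup B)}
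  {G\sep\vdash\Gamma,\vec r.A\sep\vdash\Gamma,\vec r.B}
\qquad
\infer[\sqcap]{G\sep\vdash\Gamma,\vec r.(A\sqcap B)}
  {G\sep\vdash\Gamma,\vec r.A\qquad G\sep\vdash\Gamma,\vec r.B}
\end{gather*}
\textbf{Modal rules and CAN rule:}
\[
\infer[1]{G\sep\vdash\Gamma,\ones}{G\sep\vdash\Gamma}
\qquad
\infer[\Diamond]{\vdash\Diamond\Gamma,\ones}{\vdash\Gamma,\ones}
\qquad
\infer[\text{CAN}]{G\sep\vdash\Gamma}{G\sep\vdash\Gamma,\vec s.A,\vec r.\ov A}
\]
\caption{The calculus \hmr\ of~\cite{LM}. The side conditions are $r>0$ for T,
$\sum\vec r=\sum\vec s$ for ID and CAN, and $\sum\vec r\geq\sum\vec s$ for $1$
and $\Diamond$.}
\label{fig:rules}
\end{figure}

\begin{defi}
A hypersequent $G$ is \emph{valid} if $\val G(u)\geq0$ at every state $u$ of
every finite model. It is \emph{basic} if each of its terms has one of the forms
$x$, $\ov x$, $1$, $\ov1$, $\Diamond B$.
\end{defi}

\subsection{Main results regarding the system HMR}

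\begin{thm}[Soundness]\label{thm:sound}
If $G$ is derivable, then $\ax\vdash\sem G\geq0$.
\end{thm}

\begin{thm}[CAN-free Completeness]\label{thm:complete}
Every valid hypersequent has a derivation that uses neither CAN nor M.
\end{thm}

Together they give the main theorem. It contains the completeness,
M-elimination and CAN-elimination theorems of~\cite{LM}, for arbitrary real
scalars.

\begin{thm}[CAN Elimination]\label{thm:main}
For every hypersequent $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is derivable in \hmr;
\item $\ax\vdash\sem G\geq0$;
\item $G$ is valid;
\item $G$ is derivable in \hmr\ without CAN and M.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:sound} is $(1)\Rightarrow(2)$. The implication
$(2)\Rightarrow(3)$ holds because each $\R^X$ is a modal Riesz space.
Theorem~\ref{thm:complete} is $(3)\Rightarrow(4)$, and $(4)\Rightarrow(1)$ is
trivial.
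\end{proof}

If $1,\ov1,\Diamond$ do not occur in $G$, they do not occur in a CAN-free
derivation of $G$. Any modal step in it then has equal premise and conclusion,
and can be dropped. So CAN and M are eliminated from \hr\ too.

For the next statement, algorithms may perform field operations and comparisons
on scalars. For rational or real algebraic scalars this is ordinary
computability. Some such convention is needed, since $\vdash r.1,s.\ov1$ is
derivable exactly when $r\geq s$. Weights are counted among the scalars.

\begin{thm}[Decidability]\label{thm:dec}
Derivability in \hmr\ and the equational theory of modal Riesz spaces are
decidable. For rational scalars written in binary, both problems are in
\textnormal{\textsc{coNExpTime}}.
\end{thm}

\begin{thm}[Rational T-elimination]\label{thm:T}
A derivable hypersequent whose scalars are rational has a derivation that uses
none of CAN, M and T.
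\end{thm}

\subsection{Some technical lemmas}\label{sec:lemmas}

Let $|\Gamma|$ count the occurrences of $0$, $+$, $\sqcup$, $\sqcap$ and scalar
multiplication in the terms of $\Gamma$, ignoring the weights. The \emph{rank}
of $[\vdash\Gamma_i]_{i=1}^m$ is $\sum_i3^{|\Gamma_i|}$.

\begin{lem}\label{lem:logical}
\begin{enumerate}
\item In any modal Riesz space, the value of the conclusion of a logical rule is
the meet of the values of its premises.
\item A non-basic hypersequent is the conclusion of a logical rule whose
premises have smaller rank and no greater depth.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $0$, $+$ and $\times$ this follows from the vector space axioms. For the
other two rules put $\rho=\sum\vec r\geq0$. Then
\[
c+\rho(a\sqcup b)=(c+\rho a)\sqcup(c+\rho b),\qquad
c+\rho(a\sqcap b)=(c+\rho a)\sqcap(c+\rho b),
\]
and the join with the context distributes over $\sqcap$.

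(2) Choose one weighted term that prevents the hypersequent from being basic,
and apply the rule for its outermost symbol. In each premise, one sequent
$\vdash\Gamma$ is replaced by at most two sequents of smaller count, and
$2\cdot3^{|\Gamma|-1}<3^{|\Gamma|}$. The new terms are subterms of the old one.
\end{proof}

The next lemma is the key step. For $G=[\vdash\Gamma_i]_{i=1}^m$ and
$t\in\R_{\geq0}^m$, let $t.G$ be the single sequent
$\vdash t_1.\Gamma_1,\dots,t_m.\Gamma_m$, and let
\[
K(G)=\bigl\{(\val{\Gamma_1}(u),\dots,\val{\Gamma_m}(u)) :
 u\text{ is a state of some finite model}\bigr\}\subseteq\R^m .
\]
Thus $G$ is valid exactly when no point of $K(G)$ has all its coordinates
negative, and $t.G$ is valid exactly when $t\cdot k\geq0$ for all $k\in K(G)$.

\begin{lem}\label{lem:alt}
If $G$ is basic and valid, then $t.G$ is valid for some non-zero
$t\in\R_{\geq0}^m$.
\end{lem}
\begin{proof}
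We first show that $K(G)$ is convex. Let $u,u'$ be states of two finite models
and let $\lambda\in[0,1]$. Add a root $w$ to the disjoint union of the models,
with
\[
\val x(w)=\lambda\val x(u)+(1-\lambda)\val x(u'),\qquad
\tau(w,v)=\lambda\tau(u,v)+(1-\lambda)\tau(u',v)
\]
for all variables $x$ and old states $v$. The equality
\[
\val A(w)=\lambda\val A(u)+(1-\lambda)\val A(u')
\]
is clear when $A$ is $x$, $\ov x$, $1$ or $\ov1$. It also holds for
$A=\Diamond B$, because $\sum_v\tau(w,v)\val B(v)$ evaluates $B$ only at old
states, where its values are unchanged (Remark~\ref{rem:root}). Since $G$ is
basic, the equality holds for each $\val{\Gamma_i}$. Hence $K(G)$ is convex.

Since $G$ is valid, the non-empty set $K(G)$ is disjoint from
$N=(-\infty,0)^m$. Fact~\ref{fact:sep} gives $t\neq0$ with
$t\cdot y\leq t\cdot k$ for all $y\in N$ and $k\in K(G)$. Letting
$y_i\to-\infty$ with the other coordinates fixed shows that $t_i\geq0$. Letting
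$y\to0$ shows that $t\cdot k\geq0$.
\end{proof}

\begin{lem}\label{lem:modal}
Suppose that $\vdash\Theta,\Diamond\Delta,\ones$ is valid, where $\Theta$
contains only variables and negated variables. Then:
\begin{enumerate}
\item for each variable $x$, the total weights of $x$ and $\ov x$ in $\Theta$
are equal;
\item $\sum\vec r\geq\sum\vec s$;
\item $\vdash\Delta,\ones$ is valid.
\end{enumerate}
\end{lem}
\begin{proof}
Put $c=\sum\vec r-\sum\vec s$, and let $a_x$ be the total weight of $x$ in
$\Theta$ minus that of $\ov x$. In a model with one state $w$ and $\tau(w,w)=0$,
the sequent has value $c+\sum_xa_x\val x(w)$. This is non-negative for all
choices of the reals $\val x(w)$. So every $a_x$ is $0$ and $c\geq0$.

For (3), take any state $u$ of a finite model and add a root $w$ with
$\tau(w,u)=1$. The value of the given sequent at $w$ is $\val\Delta(u)+c$, which
is therefore non-negative.
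\end{proof}

\subsection{Soundness -- Proof of Theorem~\ref{thm:sound}}

\begin{lem}\label{lem:cone}
For any element $g$ of a Riesz space, the set $P=\{a: g\sqcup a\geq0\}$ is
closed upwards, under addition, and under multiplication by positive scalars.
\end{lem}
\begin{proof}
Upward closure is clear. Write $a_0=a\sqcap0$. By distributivity, $a\in P$ if
and only if $g_0\sqcup a_0=0$. In particular, $a\in P$ implies $a_0\in P$. For
$a,b\in P$ we get
\[
0=(g_0\sqcup a_0)+(g_0\sqcup b_0)
 =2g_0\sqcup(g_0+b_0)\sqcup(a_0+g_0)\sqcup(a_0+b_0)\leq g\sqcup(a+b),
\]
so $a+b\in P$. If $a\in P$ and $r>0$, choose an integer $n\geq r$. Then
$ra\geq ra_0\geq na_0\in P$.
\end{proof}

Fix a modal Riesz space and an assignment. The axiom INIT has value $0$. We
check that each rule preserves non-negativity.
\begin{itemize}
\item The logical rules are covered by Lemma~\ref{lem:logical}(1).
\item The rules C, ID and CAN do not change the value. The rules W and $1$ do
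not decrease it.
\item For M, T and S, apply Lemma~\ref{lem:cone} to the value $g$ of the
context. If the context is absent, use $P=\{a:a\geq0\}$, which has the same
closure properties. Rule M is closure under addition, and rule T is closure
under multiplication by $1/r$. Rule S follows from
$a\sqcup b\geq\frac12(a+b)$.
\item For the $\Diamond$ rule, let $a$ be the value of $\sem\Gamma$ and let
$c=\sum\vec r-\sum\vec s\geq0$. If $a+c1\geq0$, then
$\Diamond a+c1\geq\Diamond a+c\Diamond1=\Diamond(a+c1)\geq0$. \qed
\end{itemize}

\subsection{CAN-free Completeness -- Proof of Theorem~\ref{thm:complete}}
\label{sec:completeness}

Let $G=[\vdash\Gamma_i]_{i=1}^m$ be valid. We argue by lexicographic induction
on its depth and its rank.

If $G$ is not basic, apply the rule given by Lemma~\ref{lem:logical}(2). Its
premises are valid by Lemma~\ref{lem:logical}(1), so the induction hypothesis
applies to them.

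If $G$ is basic, take $t$ from Lemma~\ref{lem:alt}. The sequent $t.G$ is basic
and valid, so it has the form $\vdash\Theta,\Diamond\Delta,\ones$ of
Lemma~\ref{lem:modal}. We claim that $\vdash\Delta,\ones$ is derivable without
CAN and M. If $\Delta$ is empty, it follows from INIT by the rule $1$, using
Lemma~\ref{lem:modal}(2). Otherwise it has smaller depth than $G$ and is valid
by Lemma~\ref{lem:modal}(3), so the induction hypothesis applies. We continue
the derivation as follows, where a star means zero or more applications:
\[
\infer[\text{W}^*]{G}{
 \infer[\text{T}^*]{[\vdash\Gamma_i]_{i\,:\,t_i>0}}{
  \infer[\text{S}^*]{[\vdash t_i.\Gamma_i]_{i\,:\,t_i>0}}{
   \infer[\text{ID}^*]{\vdash\Theta,\Diamond\Delta,\ones}{
    \infer[\Diamond]{\vdash\Diamond\Delta,\ones}{\vdash\Delta,\ones}}}}}
\]
The side conditions of ID and $\Diamond$ are parts (1) and (2) of
Lemma~\ref{lem:modal}. The hypersequents are non-empty because $t\neq0$. \qed

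\medskip
The proof of Theorem~\ref{thm:main} is now complete.

\begin{rem}
The CAN-free invertibility theorem of~\cite{LM} also follows. For the logical
rules and the $\Diamond$ rule, validity passes from the conclusion to the
premises by Lemmas~\ref{lem:logical}(1) and~\ref{lem:modal}(3). By
Theorem~\ref{thm:main}, so does CAN-free derivability.
\end{rem}

\subsection{Decidability -- Proof of Theorem~\ref{thm:dec}}\label{sec:dec}

Searching directly for a countermodel leads to products of unknown probabilities
and unknown values. To avoid them, we unfold the model into a tree and multiply
each value by the probability of reaching its node.

Fix any hypersequent $G=[\vdash\Gamma_i]_{i=1}^m$. Let $d$ be its depth, let
$\Diamond B_1,\dots,\Diamond B_\ell$ be its subterms that begin with $\Diamond$,
and put $b=\ell+1$. Let $\tree$ be the set of words over $\{1,\dots,b\}$ of
length at most $d$, with empty word $\varepsilon$. Define a positive linear
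operator on $\R^\tree$ by
\[
(\Diamond f)(w)=\sum_{j=1}^bf(wj)\quad\text{if }|w|<d,
\qquad (\Diamond f)(w)=0\quad\text{if }|w|=d.
\]
A \emph{labelling} $z$ consists of a function $e\in\R^\tree$ with $e\geq0$ and
$\Diamond e\leq e$, and a function $f_x\in\R^\tree$ for each variable $x$ of
$G$. Interpreting $1$ as $e$ makes $\R^\tree$ a modal Riesz space. Let $A^z$ be
the value of $A$ in it under the assignment $x\mapsto f_x$. Write $Z$ for the
set of labellings, and put
\[
F(z)=\bigl(\sem{\Gamma_1}^z(\varepsilon),\dots,
 \sem{\Gamma_m}^z(\varepsilon)\bigr)\in\R^m .
\]

\begin{lem}\label{lem:tree}
$K(G)\subseteq F(Z)$.
\end{lem}
\begin{proof}
Let $u$ be a state of a finite model. For each state $v$, put
\[
h(v)=(1,\val{B_1}(v),\dots,\val{B_\ell}(v))\in\R^b.
\]
We attach a state $u_w$ and a number $e(w)\geq0$ to each $w\in\tree$, starting
with $u_\varepsilon=u$ and $e(\varepsilon)=1$. If $|w|<d$, Fact~\ref{fact:car}
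gives states $u_{w1},\dots,u_{wb}$ and numbers $p_{w1},\dots,p_{wb}\geq0$,
padded with zeros if necessary, such that
\begin{equation}\label{eq:car}
\sum_v\tau(u_w,v)h(v)=\sum_{j=1}^bp_{wj}h(u_{wj}).
\end{equation}
Set $e(wj)=e(w)p_{wj}$. The first coordinate of~\eqref{eq:car} gives
$\sum_jp_{wj}\leq1$, so $\Diamond e\leq e$. Together with
$f_x(w)=e(w)\val x(u_w)$, this defines a labelling $z$.

We show by induction on the subterm $A$ of $G$ that
\[
A^z(w)=e(w)\val A(u_w)\qquad\text{whenever }|w|+\operatorname{depth}(A)\leq d.
\]
For variables, constants and their negations this holds by definition. The
non-modal operations commute with multiplication by $e(w)\geq0$. If
$A=\Diamond B_i$, then $|w|<d$, and the induction hypothesis
and~\eqref{eq:car} give
\[
A^z(w)=\sum_jB_i^z(wj)=e(w)\sum_jp_{wj}\val{B_i}(u_{wj})
 =e(w)\val{\Diamond B_i}(u_w).
\]
Taking $w=\varepsilon$ yields
$F(z)=(\val{\Gamma_1}(u),\dots,\val{\Gamma_m}(u))$.
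\end{proof}

It follows that
\begin{equation}\label{eq:crit}
G\text{ is not derivable}\iff
\text{for some }z\in Z,\text{ all coordinates of }F(z)\text{ are negative}.
\end{equation}
Indeed, an underivable $G$ is not valid by Theorem~\ref{thm:complete}, and
Lemma~\ref{lem:tree} then provides $z$. Conversely, such a $z$ refutes
$\sem G\geq0$ in a modal Riesz space, so $G$ is underivable by
Theorem~\ref{thm:sound}.

To test~\eqref{eq:crit}, take an unknown $y_{A,w}$ for each $w\in\tree$ and each
$A$ that is a subterm of $G$, a variable of $G$, or the constant $1$. A
\emph{selection} $\sigma$ chooses, for each $w$ and each subterm $A\sqcup B$ or
$A\sqcap B$, one of the two arguments. Let $L_\sigma$ be the homogeneous linear
system consisting of:
\begin{itemize}
\item the inequalities $e\geq0$ and $\Diamond e\leq e$, where $e(w)=y_{1,w}$;
\item the linear equations that define the values of the subterms $\ov x$,
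$\ov1$, $0$, $rA$, $A+B$ and $\Diamond A$ at each $w$;
\item the conditions $y_{A\sqcup B,w}=y_{A,w}\geq y_{B,w}$ or
$y_{A\sqcap B,w}=y_{A,w}\leq y_{B,w}$ wherever $\sigma$ chooses $A$, and the
symmetric conditions wherever it chooses $B$.
\end{itemize}
As $\sigma$ varies, the solutions are exactly the tables $y_{A,w}=A^z(w)$ with
$z\in Z$. The $i$-th coordinate of $F(z)$ is the linear expression
$\sum_{r.A\in\Gamma_i}r\,y_{A,\varepsilon}$. By~\eqref{eq:crit} and homogeneity,
$G$ is underivable exactly when one of the finitely many systems
\begin{equation}\label{eq:system}
L_\sigma,\qquad
\sum_{r.A\in\Gamma_i}r\,y_{A,\varepsilon}\leq-1\quad(1\leq i\leq m)
\end{equation}
is solvable. This is decidable by Fact~\ref{fact:lp}.

For a rational input of length $n$ we have $b,d\leq n+1$, so each selection and
each system has size $2^{O(n\log n)}$. Guessing $\sigma$ and
solving~\eqref{eq:system} in time polynomial in its size puts underivability in
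\textsc{NExpTime}. Finally, by Theorem~\ref{thm:main}, an equation $A=B$ holds
in all modal Riesz spaces exactly when both $\vdash1.A,1.\ov B$ and
$\vdash1.B,1.\ov A$ are derivable. \qed

\begin{rem}
The shape of~\eqref{eq:system} does not depend on the values of the scalars. If
they are given as polynomials in real parameters, the unsolvability of all these
systems is a first-order formula over $(\R,+,\times,\leq)$. It expresses
derivability at every parameter value that makes the scalars positive. This
recovers the parametric form of decidability in~\cite[\S4.8]{LM}.
\end{rem}

\subsection{Rational T-elimination -- Proof of Theorem~\ref{thm:T}}

\begin{lem}\label{lem:int}
If the scalars of $G$ are rational, the vector $t$ in Lemma~\ref{lem:alt} can be
chosen in $\mathbb N^m$.
\end{lem}
\begin{proof}
Apply Fact~\ref{fact:min} to each system $L_\sigma$ of Section~\ref{sec:dec}.
Every generator is the table of a labelling. Let $q_1,\dots,q_n\in F(Z)$ be the
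images under $F$ of all these labellings. They are rational, and every point of
$F(Z)$ is a non-negative combination of them. For $t\in\R_{\geq0}^m$ we claim
that
\begin{equation}\label{eq:dual}
t.G\text{ is valid}\iff t\cdot q_j\geq0\text{ for all }j.
\end{equation}
If $t.G$ is valid, then by Theorem~\ref{thm:main} the inequality
$\sum_it_i\sem{\Gamma_i}\geq0$ holds in every modal Riesz space. So
$t\cdot F(z)\geq0$ for all $z\in Z$, and in particular $t\cdot q_j\geq0$.
Conversely, if $t\cdot q_j\geq0$ for all $j$, then $t\cdot k\geq0$ for all
$k\in F(Z)$, and hence for all $k\in K(G)$ by Lemma~\ref{lem:tree}.

The vectors $t\geq0$ with $t.G$ valid are therefore the solutions of a finite
rational homogeneous system. Lemma~\ref{lem:alt} gives a non-zero solution, so
by Fact~\ref{fact:min} there is a non-zero rational one. It remains to clear
denominators.
\end{proof}

Now repeat the induction of Section~\ref{sec:completeness} for valid
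hypersequents with rational scalars. The logical rules keep the scalars
rational. In the basic case, take $t\in\mathbb N^m$ from Lemma~\ref{lem:int},
and use $t_i$ copies of $\Gamma_i$ in place of $t_i.\Gamma_i$. The resulting
sequent is basic, has rational scalars, and has the same values as $t.G$. It is
therefore derived as before, with the induction hypothesis now excluding T as
well. The rule S splits it into the individual copies, C removes the
repetitions, and W restores the sequents with $t_i=0$. None of CAN, M and T is
used. Since derivable hypersequents are valid, the theorem follows. \qed

\begin{rem}
The equivalence~\eqref{eq:dual} holds for arbitrary real scalars, with real
vectors $q_j$. By Fact~\ref{fact:min}, a suitable $t$ can then be found by field
operations and comparisons. So the CAN-free derivation of
Section~\ref{sec:completeness} can be computed from $G$, under the convention
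adopted for Theorem~\ref{thm:dec}.
\end{rem}

\section{Conclusions}\label{sec:conclusions}

The restriction of the $\Diamond$ rule to a single sequent is the main obstacle
in the syntactic proof of CAN elimination. Convexity explains why the
restriction loses nothing: the sequents of a valid basic hypersequent can always
be combined into one valid sequent. Our method builds a new derivation instead
of rewriting a given one and, unlike the proofs of~\cite{LM}, it has not been
formalised in a proof assistant.

Theorem~\ref{thm:main} also shows that finite models separate the elements of a
free modal Riesz space. Such a space therefore embeds in a product of spaces
$\R^X$, and so it is Archimedean. This was first proved, syntactically, by Lucas
and Mio~\cite{LM21}. We do not know whether the \textsc{coNExpTime} bound is
optimal.

\end{document}
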